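\documentclass[11pt]{article}
\usepackage{geometry,hyperref,enumerate,amsthm,amsmath,amssymb}

\title{A square-root law in Fuchs' problem for $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\bfk}{\mathbf{k}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Ques}[equation]{Question}

\begin{document}
\maketitle

\begin{abstract}
In 1960, Fuchs asked which groups are unit groups of commutative rings. The question is open even for finite abelian $2$-groups. We show that such a group, if it is the unit group of a ring of $2$-power characteristic, has a cyclic direct factor of order at most $\sqrt{8\exp G}$, and that this is sharp. More precisely, for $k\ges4$ there is an abelian unit group in characteristic $2^m$ with smallest cyclic factor of order $2^k$ and exponent $2^n$ if and only if $k<m\les n-k+4$. For $k\ges 4$, we then solve Fuchs' problem over arbitrary rings when $n\les 2k-4$, and also when the rank is at most $2^k$. Finally, we answer three questions of Swartz and Werner on nonabelian $2$-groups.
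\end{abstract}

\section{Introduction}

This paper concerns the finite $2$-groups that occur as unit groups. Rings are associative and have an identity unless they are called nilpotent. A group $G$ is \emph{realizable} if $G\cong R^\times$ for some ring $R$, and \emph{realizable in characteristic $c$} if $R$ can be taken to have characteristic $c$. The problem of describing the realizable abelian groups is due to Fuchs \cite[Problem 72]{Fuchs}.

The finite cyclic case was settled by Gilmer \cite{Gilmer} and by Pearson and Schneider \cite{PS}. Del Corso and Dvornicich \cite{DD1,DD2} studied general finite abelian groups. In positive characteristic they reduced the problem to finite local rings, and they showed that every abelian $2$-group with a direct factor of order $2$ is realizable \cite[Prop.~4.8]{DD1}. Del Corso and Stefanello \cite{DS} treated local rings whose groups of principal units have small rank. The study of $2$-groups was taken up by Chebolu and Lockridge \cite{CL} and by Swartz and Werner \cite{SW}. The latter authors realized all $2$-groups of exponent $4$ and class $2$, and excluded characteristic $2^m$ for every $2$-group having a self-centralizing cyclic subgroup of order at least $8$.

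Very recently, Asgharzadeh and Mahdavi \cite{AM1,AM2} proved Eggert's conjecture \cite{Eggert}, which completes the description of the abelian $2$-groups realizable in characteristic $2$. This leaves the characteristics $2^m$ with $m\ges2$. In view of \cite{DD1}, the groups whose realizability is in doubt are those without a direct factor of order $2$. We therefore keep track of the smallest cyclic factor as well as the largest.

\begin{Def}
A nontrivial finite abelian $2$-group has \emph{type $(k,n)$} if its smallest nontrivial cyclic direct factor has order $2^k$ and its exponent is $2^n$.
\end{Def}

Our main theorem gives the exact relation between type and characteristic. It places no restriction on the rank.

\begin{Thm}\label{thm:main}
Let $n\ges k\ges4$ and $m\ges1$. Some abelian $2$-group of type $(k,n)$ is realizable in characteristic $2^m$ if and only if
\[ k<m\les n-k+4. \]
\end{Thm}

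\begin{Cor}\label{cor:types}
Let $n\ges k\ges 1$. Some abelian $2$-group of type $(k,n)$ is realizable if and only if either $n\ges 2k-3$, or $2^k+1$ and $2^n+1$ are both prime.
\end{Cor}

The same ideas solve Fuchs' problem, over arbitrary rings, for two families of unbounded rank and exponent. A \emph{Fermat group} is a direct product, possibly empty, of groups $C_{p-1}$ with $p$ a Fermat prime.

\begin{Thm}\label{thm:class}
Let $G$ be an abelian $2$-group of type $(k,n)$ with $k\ges4$, and let $\zeta$ be a primitive $2^k$-th root of unity.
\begin{enumerate}[(1)]
\item If $n\les 2k-4$, then $G$ is realizable if and only if it is a Fermat group.
\item If $G$ has rank at most $2^k$, then $G$ is realizable if and only if
\[ G\cong F\times\bigl(\Z[\zeta]/(1-\zeta)^N\bigr)^\times \]
for some Fermat group $F$ and some $N\ges1$.
\end{enumerate}
\end{Thm}

Part (1) includes all homocyclic $2$-groups of exponent at least $16$. These results stop short of a full classification: when $n\ges2k-3$ and the rank is large, we do not decide every case. We can show that realizable groups are then plentiful, although the multiplicities of their cyclic factors remain constrained.

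\begin{Thm}\label{thm:density}
Let $n\ges k\ges4$. Consider the groups having $u_\ell\ges1$ cyclic factors of order $2^\ell$ for $k\les\ell\les n$, and no others.
\begin{enumerate}[(1)]
\item If $n\ges2k-2$, then among those with all $u_\ell\les X$, the proportion realizable in characteristic $2^{n-k+4}$ is bounded away from $0$ as $X\to\infty$.
\item If such a group is realizable in characteristic $2^m$, then $u_n\les 2^{5-k}(u_k+\cdots+u_n)$.
\end{enumerate}
\end{Thm}

The restrictions pass to nonabelian groups. The next statement extends \cite[Thm.~1.4]{SW}, for orders at least $16$, from cyclic subgroups to abelian subgroups of any rank.

\begin{Cor}\label{cor:nonab}
Let $G$ be a finite $2$-group, and let $A$ be its center or a maximal abelian subgroup. Suppose that $A$ has type $(k,n)$ with $k\ges4$. If $n\les2k-4$, or if $A$ has rank at most $2^{k-1}$, then $G$ is not realizable in characteristic $2^m$ for any $m$.
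\end{Cor}

Our last theorem answers Questions 6.9, 6.10 and 6.11 of \cite{SW}, in that order.

\begin{Thm}\label{thm:questions}\leavevmode
\begin{enumerate}[(1)]
\item For every $n\ges2$, the least order of a nonabelian indecomposable $2$-group of exponent $2^n$ that is realizable in characteristic $2$ is $2^{3\cdot2^{n-2}}$.
\item For every $m\ges6$, there is an indecomposable $2$-group that is realizable in characteristic $2^m$ but not in characteristic $2$.
\item Let $G$ be a finite $2$-group with an abelian subgroup of index $2$. There is a $2$-group $H$ such that $G\times H$ is the unit group of a finite ring if and only if $G$ has class at most $2$. In particular, there is no such $H$ for the dihedral group of order $16$.
\end{enumerate}
\end{Thm}

Section \ref{sec:prelim} fixes notation and collects the tools we need. The rings in Theorem \ref{thm:main} are constructed in Section \ref{sec:real}, and the converse is proved in Section \ref{sec:nonreal}. Theorems \ref{thm:class} and \ref{thm:questions} are proved in Sections \ref{sec:class} and \ref{sec:nonab}. We close in Section \ref{sec:ex} with two examples and some open questions.

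\section{Preliminaries}\label{sec:prelim}

We write $C_t$ for the cyclic group of order $t$, $\Z/t$ for the integers modulo $t$, and $\Z_2$ for the $2$-adic integers. For a multiplicative abelian group $G$, the subgroup of $t$-th powers is $G^t$. For any abelian group $G$, the subgroup of elements of order dividing $t$ is $G[t]$. Dimensions are taken over $\F_2$.

We first recall the usual reduction to local rings; compare \cite[Thm.~2.6]{SW}.

\begin{Lem}\label{lem:local}
Let $G$ be a finite $2$-group realizable in characteristic $2^m$. Let $A$ be $G$, $Z(G)$, or a maximal abelian subgroup of $G$. Then $A$ is the unit group of a finite local ring of characteristic $2^m$ with residue field $\F_2$. This ring can be taken to be commutative if $A$ is abelian.
\end{Lem}
\begin{proof}
Let $G=R^\times$, and let $S$ be the subring generated by $A$. It is a quotient of $(\Z/2^m)[A]$, which is local with residue field $\F_2$. The units of $S$ lie in $C_G(C_G(A))$, and this equals $A$ in all three cases.
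\end{proof}

The next lemma is immediate from a decomposition into cyclic factors. We will often use it without comment.

\begin{Lem}\label{lem:squares}
A finite abelian $2$-group has no nontrivial cyclic direct factor of order less than $2^k$ if and only if every element of order at most $2^{k-1}$ is a square. In that case, every element of order at most $2^{k-j}$ is a $2^j$-th power.
\end{Lem}

For a commutative nilpotent $\F_2$-algebra $N$, let $N^{(2^j)}=\{x^{2^j}:x\in N\}$. This is a subalgebra, and $(1+N)^{2^j}=1+N^{(2^j)}$. We need the following case of Eggert's conjecture.

\begin{Thm}[{\cite[Thm.~1.1]{AM2}; see also \cite{AM1}}]\label{thm:eggert}
If $N$ is a finite-dimensional commutative associative nilpotent $\F_2$-algebra, then $\dim N^{(2)}\les\frac12\dim N$. Equivalently, the kernel of squaring on $N$ has dimension at least $\frac12\dim N$.
\end{Thm}

The last two lemmas are standard $2$-adic computations.

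\begin{Lem}\label{lem:hensel}
Let $A$ be a commutative local $\Z_2$-algebra that is finitely generated as a $\Z_2$-module, and let $J$ be a proper ideal. Then $(1+2J)^{2^s}=1+2^{s+1}J$ for all $s\ges0$.
\end{Lem}
\begin{proof}
We have $(1+2w)^2=1+4(w+w^2)$. Given $z\in J$, Hensel's lemma provides a nonunit $w$ with $w+w^2=z$, and then $w=z(1+w)^{-1}\in J$. This proves the case $s=1$, and the rest follows by induction.
\end{proof}

For $\kappa\ges3$, let $\zeta$ be a primitive $2^\kappa$-th root of unity in an algebraic closure $\overline{\Q}_2$, and put
\begin{equation}\label{eq:notation}
\OO=\Z_2[\zeta],\qquad \pi=1-\zeta,\qquad e=2^{\kappa-1},\qquad i=\zeta^{e/2},\qquad \varpi=1+i.
\end{equation}
Then $\OO$ is a discrete valuation ring with uniformizer $\pi$ and residue field $\F_2$, and $\OO^\times\cong C_{2^\kappa}\times\Z_2^{\,e}$. Let $v$ be the valuation on $\overline{\Q}_2$ with $v(\pi)=1$. We have $v(2)=e$ and $\varpi^2=2i$.

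\begin{Lem}\label{lem:cyclo}
We have $\OO^\times=\langle\zeta\rangle(1+\pi^3\OO)$. If $u\in1+\pi^3\OO$ and $s\ges\kappa-2$, then
\[ v(u^{2^s}-1)\ges\left(s-\kappa+\tfrac72\right)e, \]
with equality for $u=1+\pi^3$.
\end{Lem}
\begin{proof}
The first claim holds because $v(\zeta-1)=1$ and $v(\zeta^2-1)=2$. If $v(u-1)=a$, then $v(u^2-1)\ges\min(2a,a+e)$, with equality when $a\ne e$. Starting from $a=3$, this rule gives the sequence
\[ 3,\ 6,\ \ldots,\ 3\cdot2^{\kappa-2}=\tfrac32e,\ \tfrac52e,\ \tfrac72e,\ \ldots, \]
which does not contain $e$.
\end{proof}

\section{Realizable groups of type $(k,n)$}\label{sec:real}

The natural candidates for Theorem \ref{thm:main} are the quotients of $\OO$. When $m=k+1$, however, their unit groups have cyclic factors that are too small. These factors come from elements of $1+2\varpi\OO$ that are not squares. We will adjoin the missing square roots and check that no new elements of this kind appear.

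Keep the notation \eqref{eq:notation}. Choose $\eta_1,\ldots,\eta_d\in1+2\varpi\OO$ such that
\[ 1+2\varpi\OO\subseteq\langle\eta_1,\ldots,\eta_d\rangle(\OO^\times)^2. \]
Let $t_j=\sqrt{\eta_j}-1\in\overline{\Q}_2$, and put
\[ A=\OO[t_1,\ldots,t_d]. \]
This is a domain that is finitely generated as a $\Z_2$-module, so it is local. Let $M$ be its maximal ideal. The equation $t_j^2=(\eta_j-1)-2t_j$ shows first that $t_j\in M$, and then that
\begin{equation}\label{eq:t}
t_j^2\in2M.
\end{equation}
Thus $A/M=\F_2$. Also, $A$ is spanned over $\OO$ by the products $t_S=\prod_{j\in S}t_j$ with $S\subseteq\{1,\ldots,d\}$.

\begin{Lem}\label{lem:A}\leavevmode
\begin{enumerate}[(1)]
\item Every element of $1+2\varpi A$ is a square in $A^\times$.
\item If $\kappa\ges4$, then every unit of $A$ has the form $\zeta^au$ with $u^{2^{\kappa-2}}\in1+2\varpi A$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) By Lemma \ref{lem:hensel}, the elements of $1+4M$ are squares, so we may compute modulo $4M$. For $b,b'\in M$ we have
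\[ (1+2b)(1+2b')\equiv1+2(b+b')\pmod{4M}. \]
It therefore suffices to treat $1+2b$ with $b=\varpi xt_S$ and $x\in\OO$. If $S$ is empty, this element is a square by construction. Otherwise $b^2=2ix^2t_S^2\in4M$ by \eqref{eq:t}, so $1+2b\equiv(1+b)^2\pmod{4M}$.

(2) Every unit of $A$ can be written as $u_0(1+b)$, with $u_0\in\OO^\times$ and $b\in\sum_{S\ne\emptyset}\OO t_S$. Lemma \ref{lem:cyclo} proves the claim for $u_0$. By \eqref{eq:t} we have $b^2\in2M$. Hence $(1+b)^2\in1+2M$, and $(1+b)^4\in1+4M\subseteq1+2\varpi A$.
\end{proof}

\begin{Prop}\label{prop:exist}
Let $k\ges4$ and $k<m\les n-k+4$. Take $\kappa=n-m+4$, and let
\[ R=A/2^{m-1}\varpi A. \]
Then $R$ has characteristic $2^m$, and $R^\times$ is a $2$-group of exponent $2^n$ with no nontrivial cyclic direct factor of order less than $2^k$. Moreover, some group of type $(k,n)$ is realizable in characteristic $2^m$.
\end{Prop}
\begin{proof}
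Note that $k\les\kappa\les n$. Let $I=2^{m-1}\varpi A$. Then $2^m\in I$ and $2^{m-1}\notin I$, and $R^\times=A^\times/(1+I)$ is a finite $2$-group. By Lemma \ref{lem:hensel},
\begin{equation}\label{eq:I}
1+I=(1+2\varpi A)^{2^{m-2}}.
\end{equation}
Since $n=(\kappa-2)+(m-2)$ and $\zeta^{2^n}=1$, Lemma \ref{lem:A}(2) shows that the exponent of $R^\times$ divides $2^n$. By Lemma \ref{lem:cyclo}, the element $(1+\pi^3)^{2^{n-1}}-1$ has valuation $(m-\frac32)e$. Elements of $I$ have valuation at least $(m-\frac12)e$, so the exponent is exactly $2^n$.

Next, let $u\in A^\times$ satisfy $u^{2^{k-1}}\in1+I$. As $m-2\ges k-1$, equation \eqref{eq:I} gives $w\in1+2\varpi A$ with $u^{2^{k-1}}=w^{2^{k-1}}$. Since $A$ is a domain and $\kappa\ges k$, we have $u/w\in\langle\zeta^2\rangle$. By Lemma \ref{lem:A}(1), $u$ is a square. Lemma \ref{lem:squares} now gives the assertion on cyclic factors.

Finally, $R/2^kR=A/2^kA$ is a nonzero free $\Z/2^k$-module. Make $R\oplus R/2^kR$ into a ring in which the second summand is an ideal of square zero. This ring has characteristic $2^m$, and its unit group has type $(k,n)$.
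\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}(1)]
Let $m=n-k+4$, so that $k+2\les m\les n$. Take $A$, $I$ and $R$ as above. For each $\ell$ with $k\les\ell\les n$, we will find a finite commutative nilpotent $R$-algebra $N_\ell$ such that $1+N_\ell$ has exponent $2^\ell$ and no nontrivial cyclic direct factor of order less than $2^k$.

If $\ell<m$, take $N_\ell=R/2^\ell R$ with zero multiplication. If $\ell=m+j$ with $j\ges0$, let $B=A[x]/(x^{2^j+1})$ and $N_\ell=xB/xIB$. For $w\in N_\ell$ we have $(1+w)^{2^{j+1}}\in1+2N_\ell$, and so $(1+w)^{2^{m+j}}=1$. The coefficient of $x^{2^j}$ in $(1+x)^{2^{m+j-1}}$ is an odd multiple of $2^{m-1}$. Hence $1+N_\ell$ has exponent $2^\ell$.

The group $1+xB$ is torsion-free, and $1+xIB=(1+2\varpi xB)^{2^{m-2}}$ by Lemma \ref{lem:hensel}. Since $m-2\ges k$, every element of $1+N_\ell$ of order at most $2^{k-1}$ is therefore a square, as required.

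Now form the direct sum of $R$ and $a_\ell$ copies of each $N_\ell$, with distinct nilpotent summands annihilating one another. The unit group of this ring is the direct product of $R^\times$ and $a_\ell$ copies of each $1+N_\ell$. Its vector of multiplicities has the form $\mathbf u+\sum_\ell a_\ell\mathbf v_\ell$. The $\mathbf v_\ell\in\Z^{n-k+1}$ are nonnegative, and they are linearly independent by triangularity. As the $a_\ell$ run through the positive integers, these vectors form a set of positive lower density.
\end{proof}

\section{Not every type is realizable}\label{sec:nonreal}

Throughout this section, $R$ is a finite commutative local ring of characteristic $2^m$, with maximal ideal $M$ and residue field $\F_2$. We assume that $G=R^\times=1+M$ has type $(k,n)$ with $k\ges4$, and we let $r$ be its rank. A bar denotes the image in $R/2R$.

We first bound the characteristic from below. The proof compares two estimates for the number of additive cyclic factors of order $2$.

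\begin{Prop}\label{prop:lower}
We have $m>k$.
\end{Prop}
\begin{proof}
Suppose that $m\les k$. Let $h=\dim\overline M^{(2)}$, and let $B=M[2]$ be the ideal of elements of $M$ killed by $2$.

The elements of $1+2R$ have order at most $2^{m-1}\les2^{k-1}$, so they are squares in $G$. Thus $G$ and $1+\overline M$ have the same rank, that is,
\[ r=\dim\overline M-h. \]
The ideal $B\cap2R$ has square zero, so $1+(B\cap2R)$ is elementary abelian. We obtain
\[ \dim(B\cap2R)\les r\qquad\text{and}\qquad\dim B=\dim M/2M\ges\dim\overline M. \]
If $m=1$, the first inequality is strict, because $2R=0$ and $r>0$. If $m\ges2$, the second is strict, because $2\notin2M$. In either case,
\begin{equation}\label{eq:Bbig}
\dim\overline B=\dim B-\dim(B\cap2R)>h.
\end{equation}

Now let $V$ be the kernel of squaring on the nilpotent $\F_2$-algebra $\overline B$. Let $b\in B$ with $\overline b\in V$. Then $b^2\in2R$, so $b^3=0$ and $(1+b)^4=1$. Since $k\ges4$, Lemma \ref{lem:squares} shows that $1+b$ is a fourth power in $G$. Hence $V\subseteq\overline M^{(4)}$. Applying Theorem \ref{thm:eggert} to $\overline B$ and to $\overline M^{(2)}$ gives
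\[ \dim\overline B\les2\dim V\les2\dim\overline M^{(4)}\les h, \]
which contradicts \eqref{eq:Bbig}.
\end{proof}

In particular, $-1$ is an involution of $G$, so it is a $2^{k-1}$-th power. Use the notation \eqref{eq:notation} with $\kappa=k$. Since $\OO\cong\Z_2[X]/(X^{2^{k-1}}+1)$, there is a ring homomorphism $\OO\to R$. Its image is a subring
\begin{equation}\label{eq:S}
S\cong\OO/\pi^N\OO,\qquad\text{where } N>ke,
\end{equation}
the inequality holding because $2^k\ne0$ in $R$.

\begin{Prop}\label{prop:upper}
We have $m\les n-k+4$ and $r\ges1+\dim2R/4R\ges1+2^{k-1}$.
\end{Prop}
\begin{proof}
The element $(1+\pi^3)^{2^n}-1$ maps to zero in $S$. By Lemma \ref{lem:cyclo}, $N\les(n-k+\frac72)e$, and so $2^{n-k+4}=0$ in $R$.

The group $1+(2R)[2]$ is elementary abelian. It does not contain $-1$, since $4\ne0$ in $R$. Its rank is $\dim(2R)[2]=\dim2R/4R$, which is at least $\dim(2S)[2]=e$.
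\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:nonab}]
The condition in Theorem \ref{thm:main} is sufficient by Proposition \ref{prop:exist}. Its necessity, and the corollary, follow from Lemma \ref{lem:local} and Propositions \ref{prop:lower} and \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}(2)]
By Lemma \ref{lem:local}, we may use the notation of this section. The map $g\mapsto g^{2^{m-1}}$ kills $1+2R$. Since $n-m\ges k-4\ges0$, the group $G^{2^{n-1}}$, which has order $2^{u_n}$, is a quotient of $1+\overline M^{(2^{n-m})}$. Theorem \ref{thm:eggert} gives $u_n\les2^{4-k}\dim\overline M$. It also gives $r\ges\dim\overline M-\dim\overline M^{(2)}\ges\frac12\dim\overline M$. Therefore $u_n\les2^{5-k}r$.
\end{proof}

\section{Groups of small rank or small exponent}\label{sec:class}

When the rank is small, the subring $S$ of \eqref{eq:S} is the whole ring.

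\begin{Prop}\label{prop:chain}
In the notation of Section \ref{sec:nonreal}, if $r\les2^k$, then $R=S$.
\end{Prop}
\begin{proof}
The ring $S$ is self-injective, so $R=S\oplus E$ for some $S$-module $E$. By Proposition \ref{prop:upper},
\[ 2e\ges r\ges1+e+\dim2E/4E. \]
A cyclic summand $\OO/\pi^a\OO$ of $E$ with $a\ges2e$ would contribute $e$ to the last term. Hence there is no such summand, and $4E=0$.

The group $S^\times$ has rank at most $e+1$, being a quotient of $\OO^\times$. It has rank exactly $e+1$, because it contains $\langle-1\rangle\times(1+(2S)[2])$. Write $r=e+1+t$. Then $G[2^k]$ has order $2^{kr}$ and meets $S^\times$ in a group of order at most $2^{k(e+1)}$. Consequently,
\begin{equation}\label{eq:E}
|E|=|G:S^\times|\ges2^{kt}.
\end{equation}

Since $N>4e$, we have $S[2]=\pi^{N-e}S\subseteq4S$. Thus $S[2]$ annihilates $E$ and is an ideal of $R$. Let
\[ V=\{b\in E[2]:b^2\in S[2]\}. \]
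Theorem \ref{thm:eggert}, applied to the nilpotent algebra $R[2]/S[2]$, gives $\dim V\ges\frac12\dim E[2]$.

If $b\in V$, then $(1+b)^2\in1+\pi^{N-e}S$, and this is a square in $S^\times$ by Lemma \ref{lem:hensel}. So the coset $(1+b)S^\times$ meets $G[2]$. Distinct elements $b\in E$ give distinct cosets, and exactly $2^t$ cosets meet $G[2]$. Hence $\dim V\les t$. Together with \eqref{eq:E} and $4E=0$, this yields
\[ \log_2|E|\les2\dim E[2]\les4\dim V\les4t\les kt\les\log_2|E|. \]
Equality must hold throughout. The first equality says that $E[2]=2E$, so every element of $E[2]$ has square zero and $V=E[2]$. The second equality then forces $E[2]=0$. Thus $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The listed groups are visibly realizable. Conversely, let $G=R^\times$. We may assume that $R$ is generated by $G$, so it is commutative.

We exclude characteristic $0$ as in \cite{DD2}. In that case $-1$ would be an involution, hence a fourth power. The ring of integers of the eighth cyclotomic field would then embed in $R$, and it has infinitely many units. So $R$ has positive characteristic. It is therefore finite, and is a direct product of local rings $R_j$.

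If $R_j$ has odd order, then its group of principal units has odd order and must be trivial. Hence $R_j$ is a field of order $2^\ell+1$ with $\ell\ges4$. The only proper prime power of the form $2^\ell+1$ is $9$, so these factors contribute a Fermat group.

Suppose that $R_j$ has even order and $R_j^\times\ne1$. Its residue field is $\F_2$, and $R_j^\times$ has type $(k',n')$ with $k\les k'\les n'\les n$. Theorem \ref{thm:main} gives $n\ges n'\ges2k'-3\ges2k-3$. This proves (1).

In the situation of (2), $R_j^\times$ has rank greater than $2^{k'-1}$ by Proposition \ref{prop:upper}. So there is at most one such factor, and it has $k'=k$. By Proposition \ref{prop:chain}, it is isomorphic to $\OO/\pi^N\OO\cong\Z[\zeta]/(1-\zeta)^N$. If there is no such factor, take $N=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
If $n\les2k-4$, then $k\ges4$ and Theorem \ref{thm:class}(1) applies. Suppose that $n\ges2k-3$. For $k\ges4$, use Theorem \ref{thm:main} with $m=k+1$. For $k\les3$ and $n\les4$, use $\F_{2^k+1}\times\F_{2^n+1}$. For $k\les3$ and $n\ges5$, use the product of $\F_{2^k+1}$ with a ring whose unit group has type $(4,n)$.
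\end{proof}

\section{Nonabelian groups}\label{sec:nonab}

We now prove Theorem \ref{thm:questions}. The following test for indecomposability will be used twice.

\begin{Lem}\label{lem:indec}
Let $G$ be a finite group with no nontrivial abelian direct factor. If every element outside some proper subgroup has an abelian centralizer, then $G$ is indecomposable.
\end{Lem}
\begin{proof}
If $G=G_1\times G_2$, then one factor contains an element outside the given subgroup. The other factor centralizes this element, so it is abelian and hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:questions}(1)]
For $n=2$, the minimum is attained by the dihedral group of order $8$, the unit group of the upper triangular $3\times3$ matrices over $\F_2$. Let $n\ges3$, and put $h=2^{n-2}$. Note that $h$ is even.

\smallskip\noindent\emph{Step 1: the lower bound.}
Let $R$ be a finite local $\F_2$-algebra whose unit group $G$ is nonabelian of exponent $2^n$ and order $2^d$, with $d<3h$. We show that $G$ is decomposable. Choose $1+x\in G$ of order $2^n$, and let $L$ be maximal with $x^L\ne0$. Then $L=2h+s$ with $s\ges0$. Put $T=\F_2[x]\subseteq R$ and
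\[ t=\dim R/T=d-L\les h-1-s. \]

Left and right multiplication by $x$ are commuting nilpotent operators on $R/T$. Hence $x^ayx^b\in T$ whenever $y\in R$ and $a+b\ges t$. This element commutes with $x$, so $x^{a+1}yx^b=x^ayx^{b+1}$. It follows that $x^j$ is central for every $j>t$.

Since $T$ is self-injective, $R=T\oplus E$ as left $T$-modules, and $x^tE=0$. So $x^tT=x^tR$ is a right ideal, isomorphic to $T/(x^{L+1-t})$ as a left $T$-module. Right multiplication on it defines a ring homomorphism
\[ \psi:R\to T/(x^{L+1-t}),\qquad\psi(x)=x. \]

Let $j$ be the least odd integer greater than $L/2$. Then $j=h+1$ if $s=0$, and $j\les h+2+s/2$ in general. In all cases,
\[ t<j\les h+1+2s\les L-t. \]
Thus $1+x^j$ is a central involution whose image under $\psi$ is not a square. It lies outside the Frattini subgroup of $G$, so it generates a direct factor.

\smallskip\noindent\emph{Step 2: a group of order $2^{3h}$.}
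Let $T=\F_2[x]/(x^{2h+1})$, with the derivation $D=x^{h+1}\frac{d}{dx}$. Then $D^2$ is a derivation that kills $x$, so $D^2=0$. Hence $y^2$ is central in the Ore extension of $T$ defined by $yf=fy+D(f)$. The quotient by $y^2$ is $T\oplus Ty$. Since $D(x^h)=0$ and $x^hD(T)=0$, the subspace $x^hTy$ is an ideal. Let
\[ R=(T\oplus Ty)/x^hTy. \]
For $f,g,f_1,g_1\in T$, and with square brackets denoting the ring commutator, we have
\begin{equation}\label{eq:ore}
(f+gy)^2=f^2+gD(f),\qquad[f+gy,\,f_1+g_1y]=gD(f_1)+g_1D(f).
\end{equation}
The ring $R$ is local of dimension $3h+1$, and the square of every nonunit lies in $x^2T$. So $G=R^\times$ has order $2^{3h}$ and exponent $4h=2^n$, attained by $1+x$.

Let $K=x^{h+1}T$. This is an ideal of dimension $h$, and $y$ annihilates it. The group commutator of $1+x$ and $1+gy$ is $1+(1+x)^{-1}gx^{h+1}$, so $1+K\subseteq G'$. By \eqref{eq:ore}, every element commuting with $x$ lies in $T$. Hence every central involution of $G$ lies in $1+K\subseteq G'$, and $G$ has no nontrivial abelian direct factor.

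Finally, consider the kernel of the map $G\to(T/x^2T)^\times$ given by $y\mapsto0$. An element outside this kernel is $1+z$, where $z=f+gy$ and $f\equiv x\pmod{x^2}$. By \eqref{eq:ore}, $[z,R]=K$, so the centralizer of $z$ in $R$ has dimension $2h+1$. Also $z^2\in x^2+x^3T$, so $z^{2h}\ne0$. The centralizer is therefore $\F_2[z]$, which is commutative. By Lemma \ref{lem:indec}, $G$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:questions}(2)]
Let $R$ be the ring of quaternions $a+b\bfi+c\bfj+d\bfk$ over $\Z/2^m$. It is a quotient of $(\Z/2^m)[Q_8]$, so $G=R^\times$ is a $2$-group.

The ring commutator of two quaternions is twice the cross product of their vector parts. If the vector part of $z$ is nonzero modulo $2$, then the centralizer of $z$ is $\Z+\Z z+2^{m-1}R$, which is commutative. This applies to every unit outside the proper subgroup $1+2R$. It also follows that
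\[ Z(G)=\langle-1,\,-3,\,1+2^{m-1}\bfi,\,1+2^{m-1}\bfj,\,1+2^{m-1}\bfk\rangle\cong C_{2^{m-2}}\times C_2\times C_2\times C_2\times C_2. \]
All five generators are squares in $G$: we have $-1=\bfi^2$, $-3=(\bfi+\bfj+\bfk)^2$, and $1+2^{m-1}\bfi=(1+2^{m-2}\bfi)^2$, and likewise for $\bfj$ and $\bfk$. Thus $G$ has no nontrivial abelian direct factor, and it is indecomposable by Lemma \ref{lem:indec}.

If $G$ were realizable in characteristic $2$, then Lemma \ref{lem:local} would give $Z(G)\cong1+N$ for a commutative nilpotent $\F_2$-algebra $N$. We would have $\dim N^{(2)}=m-3$ and $\dim N^{(4)}=m-4$. For $m\ges6$, this contradicts Theorem \ref{thm:eggert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:questions}(3)]
Suppose first that $G$ has class at most $2$. We use the construction of Ault and Watters \cite{AW}. Choose $x_1,\ldots,x_d$ lifting a basis of the abelian group $G/Z(G)$. Let $\beta:G\times G\to Z(G)$ be the bimultiplicative map that factors through $G/Z(G)$ and has $\beta(x_a,x_b)=[x_a,x_b]$ for $a>b$ and $\beta(x_a,x_b)=1$ otherwise.

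With sum $gh\,\beta(g,h)^{-1}$ and product $\beta(g,h)$, the set $G$ becomes a nilpotent ring $N$ such that $1+N\cong G$. If $2^mN=0$, then the ring $\Z/2^m\oplus N$ has unit group $(\Z/2^m)^\times\times G$.

Conversely, let $R$ be a finite ring whose unit group is the $2$-group $G\times H$. After replacing $R$ by the subring generated by $G$, and $H$ by its intersection with that subring, we may assume that $H$ is central in $R$. Let $\varepsilon$ be the central idempotent for which $\varepsilon R$ is the $2$-primary part of $R$. The ring $(1-\varepsilon)R$ has odd order and its unit group is a $2$-group. It therefore has zero radical and no matrix factor of size greater than one, so it is commutative.

Let $A$ be an abelian subgroup of index $2$ in $G$, and fix $b\in G\setminus A$. Let $a\in A$, and suppose that $c=aba^{-1}b^{-1}\in A$ is not $1$. Put $w=\varepsilon(c+1)$. It lies in the maximal ideal of the local ring $\varepsilon R$, so $u=1+wb$ is a unit, and
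\[ aua^{-1}=1+wcb. \]
If $u\in AbH$, then $aua^{-1}=cu=c+wcb$, which forces $c=1$. So $u\in AH$. Then $u$ commutes with $a$, and we get $\varepsilon(c^2-1)=w(c-1)=0$. Since $(1-\varepsilon)(c-1)=0$ as well, $c^2=1$.

As $b^2\in A$, we have $bcb^{-1}=c^{-1}=c$. Thus all such commutators $c$ are central, and $G$ has class at most $2$.
\end{proof}

\section{Examples and open questions}\label{sec:ex}

By Theorem \ref{thm:main}, no homocyclic $2$-group of exponent at least $16$ is realizable in characteristic $2^m$. Neither is $C_8$, but this does not persist in higher rank. So Corollary \ref{cor:nonab} cannot be extended to all homocyclic groups $A$ of exponent $8$.

\begin{Ex}
\emph{The direct product of $17$ copies of $C_8$ is the unit group of a local ring of characteristic $16$.}
\end{Ex}
\begin{proof}
Carry out the construction of Section \ref{sec:real} with $\kappa=3$, so $e=4$. The group $1+2\varpi\OO=1+\pi^6\OO$ is generated by $(1+\pi^3)^2$, $1+\pi^7$, $5$ and $1+4\pi\OO$. We may therefore take $\eta_1=1+\pi^7$ and $\eta_2=5$. Their square roots generate a ramified and an unramified quadratic extension, respectively, so $A$ is free of rank $16$ over $\Z_2$.

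Let $J$ be the ideal generated by $\pi t_1$, $\pi t_2$ and $t_1t_2$. Then $M^2=\varpi A+J$, and this ideal has index $16$ in $A$. The ring $R=A/8M^2$ has characteristic $16$ and order $16\cdot8^{16}$, so $|R^\times|=8^{17}$.

If $b$ is a multiple of one of the three generators of $J$, then $b^2\in2\varpi A$ and
\[ (1+b)^2\equiv(1+2b)(1+b^2)\pmod{4M}. \]
By Lemma \ref{lem:A}(1) and its proof, every element of $1+2M^2$ is therefore a square. If $u^4\in1+8M^2=(1+2M^2)^4$, then $u\in\langle i\rangle(1+2M^2)$, so $u$ is a square. Hence $R^\times$ has no cyclic direct factor of order $2$ or $4$.

Finally, $A^\times$ is generated by $\zeta$, $1+t_1$, $1+t_2$ and the subgroup $1+\varpi M+J$. Apart from $\zeta$, these elements have their squares in $1+2M^2$. So $R^\times$ has exponent $8$.
\end{proof}

\begin{Ex}
\emph{The restriction to finite rings in Theorem \ref{thm:questions}(3) is necessary.}
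\end{Ex}
\begin{proof}
The unit group of $\left[\begin{smallmatrix}\Z&\Z/8\\0&\Z\end{smallmatrix}\right]$ is the direct product of $C_2$ and the dihedral group of order $16$.
\end{proof}

We end with two questions that our results leave open.

\begin{Ques}
Which sets of integers occur as the set of orders of the cyclic factors of an abelian $2$-group realizable in characteristic $2^m$?
\end{Ques}

Theorem \ref{thm:main} determines the possible least and greatest members of such a set when the least is at least $16$. It says nothing about the gaps between them.

\begin{Ques}
For fixed $k\ges4$ and $n\ges2k-3$, what is the limiting proportion of realizable groups among those of type $(k,n)$?
\end{Ques}

For $k\ges6$ and $n\ges2k-2$, Theorem \ref{thm:density} shows that the proportion realizable in $2$-power characteristic stays away from both $0$ and $1$.

\end{document}
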